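\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Star}{$^*$\nobreakdash-\hspace{0pt}}
\newcommand*{\Calg}{\mathcal C^*_+}
\newcommand*{\Cstr}{\mathcal C^*_{\mathrm{str}}}
\newcommand*{\Corr}{\mathfrak{Corr}}
\newcommand*{\Corrp}{\mathfrak{Corr}_{\mathrm{prop}}}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\cD}{\mathcal D}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cJ}{\mathcal J}
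\newcommand*{\id}{\mathrm{id}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\const}[1]{\underline{#1}}
\newcommand*{\ketbra}[2]{\lvert#1\rangle\langle#2\rvert}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[C*-correspondences and Kan extensions]{The universal property of
  C*-correspondences via Kan extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Meyer's theorem that inverting the corner
  embeddings of C*-algebras, in the sense of Dwyer and Kan, produces
  the bicategory of proper correspondences.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A correspondence between two $\Cst$-algebras $A$ and~$B$ is a Hilbert
$B$-module with a nondegenerate left action of~$A$.  It is proper
if~$A$ acts by compact operators.  Correspondences compose by the
interior tensor product, and with their isomorphisms they form a
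bicategory.  Several basic notions have simple descriptions there.
Morita--Rieffel equivalences are the invertible arrows
\cite{Landsman}, saturated Fell bundles are the group actions
\cite{BMZ}, and crossed products and the Cuntz--Pimsner algebras of
proper correspondences are colimits \cite{AM}.

Meyer \cite{Meyer}, in an article based on work with Lean,
characterised the bicategory of proper correspondences by a universal
property.  It is the $\infty$-category that arises from
$\Cst$-algebras and \Star{}homomorphisms by inverting the corner
embeddings $B\to\Comp(\cE\oplus B)$.  The corresponding statement for
ordinary categories is older (see \cite[Proposition~39]{MeyerKK}), and
localisations of the same kind underlie the $\infty$-categorical
KK-theory of Bunke, Engel and Land~\cite{BEL}.  The proof
in~\cite{Meyer} is the only one we know of.  It attaches a diagram of
$\Cst$-algebras to the barycentric subdivision of every simplex of
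correspondences and fills horns in an enlargement of the subdivision
by a nested recursion.  A relative version of the recursion then gives
uniqueness.

In this article, we prove the theorem without subdivisions and without
any induction.  The idea is to fix the target~$B$.  The proper
correspondences into~$B$ then form an ordinary category, in which the
maps
\begin{equation}
  \label{eq:cospan}
  A\longrightarrow \Comp(\cE\oplus B)\longleftarrow B
\end{equation}
into the linking algebra are strictly natural in the
correspondence~$\cE$.  So the identity correspondence on~$B$ behaves
like a terminal object once the corner embeddings are inverted.  This
computes the left Kan extension of any functor that inverts them, and
both existence and uniqueness of the desired factorisation follow at
once.

The diagram~\eqref{eq:cospan} is also Meyer's starting point (see
\cite[Lemma~4.3]{Meyer}), and linking algebras go back to~\cite{BGR}.
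Our Lemma~\ref{lem:colimit} is modelled on the homotopically terminal
objects of Dwyer, Hirschhorn, Kan and Smith~\cite{DHKS}.  What we add
is the description of the category of correspondences into~$B$ and the
use of the naturality of~\eqref{eq:cospan} on it.  No result
of~\cite{Meyer} is used.  Besides elementary facts about Hilbert
modules and quasi-categories, we need the existence criterion and the
universal property for pointwise Kan extensions along an arbitrary
functor.  Both are textbook results, and we state them in
Section~\ref{sec:proof}.

We model $\infty$-categories by quasi-categories.  All $\Cst$-algebras
and Hilbert modules lie in a fixed universe, and simplicial sets may
lie in a larger one.  The last section carries the proof over to the
bicategory of all correspondences and to some other variants.

\section{The nerve of the bicategory of proper correspondences}
\label{sec:nerve}

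We keep the notation of~\cite{Meyer}.  Thus $\Calg$ has
$\Cst$-algebras as objects and all \Star{}homomorphisms as arrows.  In
the bicategory $\Corrp$, an arrow $A\to B$ is a proper
$A,B$-correspondence and a $2$-arrow is an isomorphism of
correspondences.  Products of subspaces, such as $A\cE$, mean closed
linear spans.  An \emph{isometry} between Hilbert $B$-modules is a
$B$-linear map that preserves inner products; it need not be
adjointable.

Since all $2$-arrows in $\Corrp$ are invertible, its nerve is a
quasi-category~\cite{Duskin}.  It has the following simplices.

\begin{definition}
  \label{def:nerve}
  An $n$-simplex of $N\Corrp$ consists of $\Cst$-algebras
  $A_0,\dots,A_n$, proper $A_i,A_j$-correspondences $\cE_{ij}$ for
  $i\le j$, and isomorphisms of correspondences
  $u_{ijk}\colon \cE_{ij}\otimes_{A_j}\cE_{jk}\to\cE_{ik}$ for
  $i\le j\le k$.  We require that $\cE_{ii}=A_i$, that $u_{iik}$ and
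  $u_{ikk}$ are the left and right module multiplications, and that
  \begin{equation}
    \label{eq:assoc}
    u_{ikl}\bigl(u_{ijk}(x\otimes y)\otimes z\bigr)
    = u_{ijl}\bigl(x\otimes u_{jkl}(y\otimes z)\bigr)
  \end{equation}
  for $i\le j\le k\le l$ and $x\in\cE_{ij}$, $y\in\cE_{jk}$,
  $z\in\cE_{kl}$.  Faces and degeneracies act by reindexing.
\end{definition}

For a \Star{}homomorphism $\varphi\colon A\to B$, let $\Gamma_\varphi$
be the right ideal $\varphi(A)B$, with~$A$ acting through~$\varphi$.
This is a proper $A,B$-correspondence.  The functor
\[
  \Gamma\colon N\Calg\to N\Corrp
\]
sends a chain of \Star{}homomorphisms $\varphi_{ij}\colon A_i\to A_j$
to the simplex with $\cE_{ij}=\Gamma_{\varphi_{ij}}$ and
$u_{ijk}(x\otimes y)=\varphi_{jk}(x)y$.  It is the identity on
objects.

\section{Stable functors and the main theorem}
\label{sec:stable}

\begin{definition}
  Let~$\cE$ be a Hilbert $B$-module.  Its \emph{corner embedding} is
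  the \Star{}homomorphism $i_\cE\colon B\to\Comp(\cE\oplus B)$ given
  by $i_\cE(b)(\xi,c)=(0,bc)$.  A functor from $N\Calg$ to a
  quasi-category is \emph{$\Cst$-stable} if it sends every corner
  embedding to an equivalence.
\end{definition}

\begin{example}
  \label{exa:Gamma}
  Let $C=\Comp(\cE\oplus B)$ and let~$p$ be the projection onto the
  summand~$B$.  Then $i_\cE$ is an isomorphism from~$B$ onto $pCp$,
  and $CpC=C$ because this summand is a full Hilbert module.  Thus
  $\Gamma_{i_\cE}=pC$ is an imprimitivity bimodule.  Its inverse is
  the proper correspondence $Cp$, as multiplication gives isomorphisms
  $pC\otimes_C Cp\cong B$ and $Cp\otimes_B pC\cong C$.  So~$\Gamma$ is
  $\Cst$-stable.
\end{example}

For a quasi-category~$\cD$, we write $\Map(X,\cD)$ for the
quasi-category of simplicial maps $X\to\cD$, and
$\Map_\Comp(N\Calg,\cD)$ for the full subcategory of
$\Map(N\Calg,\cD)$ on the $\Cst$-stable functors.  By
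Example~\ref{exa:Gamma}, composition with~$\Gamma$ takes values in this
subcategory.

\begin{theorem}[{Meyer \cite[Theorem~3.4]{Meyer}}]
  \label{the:main}
  For every quasi-category~$\cD$, the functor
  \[
    \Gamma^*\colon \Map(N\Corrp,\cD)\to\Map_\Comp(N\Calg,\cD),
    \qquad G\mapsto G\Gamma,
  \]
  is an equivalence of quasi-categories and, in particular, a homotopy
  equivalence of simplicial sets.
\end{theorem}

In other words, $\Gamma$ is a Dwyer--Kan localisation at the corner
embeddings.  The target~$\cD$ is arbitrary; it is not assumed to have
any colimits.

\section{Proof of the main theorem}
\label{sec:proof}

We first recall the general theory that we need.  We write $\Hom$ for
mapping spaces in a quasi-category and $\const{d}$ for a constant
functor with value~$d$.  A natural transformation is an equivalence if
all its components are, and a fully faithful, essentially surjective
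functor is an equivalence \cite[Sections 4.4.4 and~4.6.2]{Kerodon}.
A cocone $\lambda\colon T\to\const{c}$ is a colimit cocone if the map
\[
  \lambda^*\colon\Hom(c,d)\to\Hom(T,\const{d}),\qquad
  g\mapsto\const{g}\circ\lambda,
\]
is a homotopy equivalence for all objects~$d$.

Let $\gamma\colon\mathcal X\to\mathcal Y$ and
$F\colon\mathcal X\to\cD$ be functors of quasi-categories.  For an
object~$y$ of~$\mathcal Y$, form the slice
$\gamma/y=\mathcal X\times_{\mathcal Y}\mathcal Y_{/y}$ with its
projection $\pi_y$ to~$\mathcal X$.  A functor
$G\colon\mathcal Y\to\cD$ and a natural transformation
$\eta\colon F\to G\gamma$ give a cocone $F\pi_y\to\const{G(y)}$, whose
component at $(x,\,e\colon\gamma(x)\to y)$ is $G(e)\circ\eta_x$.  The
pair $(G,\eta)$ is a (pointwise) \emph{left Kan extension} of~$F$
along~$\gamma$ if this is a colimit cocone for each~$y$.  The following
are \cite[Propositions 7.3.5.1 and~7.3.6.1]{Kerodon}; see also
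\cite[Section~4.3]{HTT}.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} If $F\pi_y$ has a colimit for each~$y$, then~$F$ has a
  left Kan extension along~$\gamma$.
\item\label{K2} If $(G,\eta)$ is a left Kan extension of~$F$, then
  $\Hom(G,G')\to\Hom(F,G'\gamma)$,
  $\beta\mapsto\beta\gamma\circ\eta$, is a homotopy equivalence for
  each functor $G'\colon\mathcal Y\to\cD$.
\end{enumerate}

The main theorem will follow directly from the next result.

\begin{proposition}
  \label{pro:Kan}
  Every $\Cst$-stable functor $F\colon N\Calg\to\cD$ has a left Kan
  extension along~$\Gamma$.  A pair $(G,\,\eta\colon F\to G\Gamma)$ is
  such an extension if and only if~$\eta$ is an equivalence.
\end{proposition}

We begin its proof by describing the slice $\Gamma/B$ for a
$\Cst$-algebra~$B$.  Let~$\cJ_B$ be the following category.  An object
$(A,\cE)$ is a $\Cst$-algebra~$A$ with a proper
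$A,B$-correspondence~$\cE$.  An arrow
$(\varphi,v)\colon(A,\cE)\to(A',\cE')$ is a \Star{}homomorphism
$\varphi\colon A\to A'$ with an isometry $v\colon\cE\to\cE'$ such that
\begin{equation}
  \label{eq:arrow}
  v(a\xi)=\varphi(a)v(\xi)\quad\text{for }a\in A,\ \xi\in\cE,
  \qquad\text{and}\qquad v(\cE)=\varphi(A)\cE'.
\end{equation}
Arrows are composed componentwise.  This preserves the second
condition because
$v'(\varphi(A)\cE')=\varphi'(\varphi(A)A')\cE''
=\varphi'\varphi(A)\cE''$.

\begin{lemma}
  \label{lem:slice}
  The slice $\Gamma/B$ is isomorphic to the nerve of~$\cJ_B$, in such
  a way that~$\pi_B$ is the forgetful functor $(A,\cE)\mapsto A$,
  $(\varphi,v)\mapsto\varphi$.
\end{lemma}

\begin{proof}
  An $n$-simplex of $\Gamma/B$ is a chain
  $\varphi_{ij}\colon A_i\to A_j$, $0\le i\le j\le n$, together with
  an extension of its image under~$\Gamma$ to an $(n+1)$-simplex with
  last vertex~$B$.  By Definition~\ref{def:nerve}, the extension
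  consists of proper $A_i,B$-correspondences~$\cE_i$ and isomorphisms
  $u_{ij}\colon\Gamma_{\varphi_{ij}}\otimes_{A_j}\cE_j\to\cE_i$ such
  that $u_{ii}$ is the module multiplication and
  \begin{equation}
    \label{eq:cocycle}
    u_{ik}\bigl(\varphi_{jk}(x)y\otimes z\bigr)
    = u_{ij}\bigl(x\otimes u_{jk}(y\otimes z)\bigr)
  \end{equation}
  for $i\le j\le k\le n$ and $x\in\Gamma_{\varphi_{ij}}$,
  $y\in\Gamma_{\varphi_{jk}}$, $z\in\cE_k$.  The other instances
  of~\eqref{eq:assoc} hold automatically.

  The map $x\otimes\xi\mapsto x\xi$ is an isomorphism of
  correspondences from $\Gamma_{\varphi_{ij}}\otimes_{A_j}\cE_j$ onto
  $\varphi_{ij}(A_i)\cE_j$.  Hence the formula
  $v_{ij}(u_{ij}(x\otimes\xi))=x\xi$ defines a bijection between
  isomorphisms~$u_{ij}$ and isometries $v_{ij}\colon\cE_i\to\cE_j$ for
  which $(\varphi_{ij},v_{ij})$ is an arrow in~$\cJ_B$.  The condition
  on~$u_{ii}$ becomes $v_{ii}=\id$.  Now $v_{ik}$ maps the left side
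  of~\eqref{eq:cocycle} to $\varphi_{jk}(x)yz$, and $v_{jk}v_{ij}$
  maps the right side to the same element.  The elements on either
  side span a dense subspace of~$\cE_i$, and isometries are injective.
  So~\eqref{eq:cocycle} is equivalent to $v_{ik}=v_{jk}v_{ij}$.  This
  identifies the $n$-simplices of $\Gamma/B$ and $N\cJ_B$, compatibly
  with reindexing.
\end{proof}

Every Hilbert $B$-module~$\cH$ gives an object $(\Comp(\cH),\cH)$
of~$\cJ_B$.  An arrow into such an object is nothing but an isometry.
This is a form of the familiar fact that isometries induce maps
between algebras of compact operators.

\begin{lemma}
  \label{lem:isometry}
  Let $(A,\cE)$ be an object of~$\cJ_B$ and let $v\colon\cE\to\cH$ be
  an isometry of Hilbert $B$-modules.  There is a unique~$\varphi$
  such that $(\varphi,v)$ is an arrow $(A,\cE)\to(\Comp(\cH),\cH)$.
\end{lemma}

\begin{proof}
  Let $R\subseteq\Comp(\cH)$ be the $\Cst$-subalgebra of all~$x$ such
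  that $x$ and~$x^*$ have range in~$v(\cE)$.  The \Star{}homomorphism
  $\rho\colon R\to\Bound(\cE)$, $x\mapsto v^{-1}xv$, is injective
  because $xv=0$ implies $xx^*=0$.  Its image contains $\Comp(\cE)$
  because $\rho(\ketbra{v\xi}{v\zeta})=\ketbra{\xi}{\zeta}$.
  As~$\cE$ is proper, there is exactly one \Star{}homomorphism
  $\varphi\colon A\to R$ such that $\rho\varphi$ is the left action
  on~$\cE$.  The conditions~\eqref{eq:arrow} force this choice.  They
  also hold for it: the first by construction, and the second because
  $v(\cE)=v(A\cE)=\varphi(A)v(\cE)\subseteq\varphi(A)\cH
  \subseteq v(\cE)$.
\end{proof}

We use this to turn the linking algebra into a functor
$L\colon\cJ_B\to\cJ_B$.  Put
\[
  L(A,\cE)=\bigl(\Comp(\cE\oplus B),\cE\oplus B\bigr),
\]
and let $L(\varphi,v)$ be the arrow with the isometry $v\oplus\id_B$.
The inclusions of the two summands in $\cE\oplus B$ give arrows
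\begin{equation}
  \label{eq:zigzag}
  (A,\cE)\xrightarrow{\ f_{(A,\cE)}\ } L(A,\cE)
  \xleftarrow{\ \iota_{(A,\cE)}\ }(B,B).
\end{equation}
By Lemma~\ref{lem:isometry}, two parallel arrows into $L(A,\cE)$ agree
if their isometries do.  Therefore, $L$ is a functor and $f$
and~$\iota$ are natural transformations.  The same lemma shows that
the \Star{}homomorphism in $\iota_{(A,\cE)}$ is~$i_\cE$ and that the
one in $f_{(A,\cE)}$ is $a\mapsto a\oplus0$.

The last lemma explains what such a pair of transformations is good
for.

\begin{lemma}
  \label{lem:colimit}
  Let~$\cJ$ be a category with an object~$t$, a functor
  $L\colon\cJ\to\cJ$, and natural transformations
  $f\colon\id_\cJ\to L$ and $\iota\colon\const{t}\to L$.  Let
  $T\colon N\cJ\to\cD$ be a functor that sends~$f_t$ and all
  components of~$\iota$ to equivalences.  Then~$T$ has a colimit, and
  a cocone $\alpha\colon T\to\const{d}$ is a colimit cocone if and
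  only if~$\alpha_t$ is an equivalence.
\end{lemma}

\begin{proof}
  The transformation $T\iota\colon\const{T(t)}\to TL$ is an
  equivalence.  So we may form the cocone
  $\lambda=(T\iota)^{-1}\circ Tf\colon T\to\const{T(t)}$.  Its
  component~$\lambda_t$ is an equivalence.  For an object~$d$
  of~$\cD$, consider
  \[
    \Hom(T(t),d)\xrightarrow{\ \lambda^*\ }\Hom(T,\const{d})
    \xrightarrow{\ \ev_t\ }\Hom(T(t),d).
  \]
  The composite $\ev_t\lambda^*$ is precomposition with~$\lambda_t$
  and hence a homotopy equivalence.

  To compute $\lambda^*\ev_t$, observe that $Sf\colon S\to SL$ and
  $S\iota\colon\const{S(t)}\to SL$ are natural in
  $S\in\Map(N\cJ,\cD)$.  Indeed, they come from applying
  $\Map(-,\cD)$ to the simplicial homotopies
  $f,\iota\colon N\cJ\times\Delta^1\to N\cJ$.  Both are identities for
  $S=\const{d}$.  So their naturality gives homotopies
  \[
    \alpha\simeq\alpha L\circ Tf,\qquad
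    \const{\alpha_t}\simeq\alpha L\circ T\iota
  \]
  between maps of Kan complexes in the variable
  $\alpha\in\Hom(T,\const{d})$.  Together they give a homotopy
  \begin{equation}
    \label{eq:factor}
    \alpha\simeq\const{\alpha_t}\circ(T\iota)^{-1}\circ Tf
    \simeq\const{\alpha_t}\circ\lambda,
  \end{equation}
  that is, $\lambda^*\ev_t\simeq\id$.  Thus~$\lambda^*$ has both a left
  and a right homotopy inverse, and~$\lambda$ is a colimit cocone.
  By~\eqref{eq:factor}, $\alpha$ is a colimit cocone as well if and
  only if~$\alpha_t$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:Kan}}]
  Identify $\Gamma/B$ with $N\cJ_B$ by Lemma~\ref{lem:slice}.  We
  apply Lemma~\ref{lem:colimit} to $T=F\pi_B$, $t=(B,B)$ and the
  transformations~\eqref{eq:zigzag}.  Each
  $T(\iota_{(A,\cE)})=F(i_\cE)$ is an equivalence.  So is $T(f_t)$,
  because $\pi_B(f_t)$ is the corner embedding
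  $i_B\colon B\to\Comp(B\oplus B)$ followed by the automorphism that
  exchanges the two summands.  Hence $F\pi_B$ has a colimit for
  every~$B$, and~$F$ has a left Kan extension by~\ref{K1}.  For any
  pair $(G,\eta)$, the induced cocone on $F\pi_B$ has the component
  $G(\id_B)\circ\eta_B\simeq\eta_B$ at~$t$.  So it is a colimit cocone
  if and only if~$\eta_B$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
  By Proposition~\ref{pro:Kan}, a $\Cst$-stable functor~$F$ has a left
  Kan extension $(G,\eta)$, and $\eta\colon F\to G\Gamma$ is an
  equivalence.  So~$\Gamma^*$ is essentially surjective.  Now let
  $G\colon N\Corrp\to\cD$ be any functor.  Then $G\Gamma$ is
  $\Cst$-stable, and the proposition shows that $(G,\id)$ is a left
  Kan extension of it.  By~\ref{K2}, the map
  $\Hom(G,G')\to\Hom(G\Gamma,G'\Gamma)$ is a homotopy equivalence for
  all~$G'$.  So~$\Gamma^*$ is fully faithful as well, and hence an
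  equivalence.
\end{proof}

\begin{remark}
  The factorisation may be made strict, as in
  \cite[Proposition~4.1]{Meyer}.  If $\Gamma_\varphi=\Gamma_\psi$,
  then $x=\varphi(a)-\psi(a)$ annihilates this right ideal, which
  contains~$x^*$; so $x=0$.  Thus~$\Gamma$ is injective on simplices.
  Restriction along a monomorphism is an isofibration, and an
  isofibration that is an equivalence is a trivial Kan fibration.
  So~$\Gamma^*$ is a trivial Kan fibration.  In particular, every
  $\Cst$-stable functor is equal to $G\Gamma$ for some~$G$.
\end{remark}

\section{Variants of the main theorem}
\label{sec:variants}

Properness entered only through Lemma~\ref{lem:isometry}, where it
made~$\varphi$ take values in the compact operators.  It can be
dropped if we admit multipliers.  Let $\Corr$ be the bicategory of all
correspondences.  Let $\Cstr$ be the category whose arrows $A\to A'$
are the \Star{}homomorphisms $\varphi\colon A\to\Mult(A')$ with a
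strictly continuous extension to $\Mult(A)$.  Equivalently,
$\varphi(A)A'=pA'$ for a projection $p\in\Mult(A')$.  This category
contains the corner embeddings, and the formulas in
Section~\ref{sec:nerve} define a $\Cst$-stable functor
$\Gamma\colon N\Cstr\to N\Corr$.

\begin{theorem}[{Meyer \cite[Theorem~5.1]{Meyer}}]
  For every quasi-category~$\cD$, composition with~$\Gamma$ is an
  equivalence $\Map(N\Corr,\cD)\to\Map_\Comp(N\Cstr,\cD)$.
\end{theorem}

\begin{proof}
  Define~$\cJ_B$ using all correspondences and the arrows of $\Cstr$.
  Lemma~\ref{lem:slice} and its proof stay the same.  The isometry in
  an arrow of~$\cJ_B$ now has the complemented range $p\cE'$, so it is
  adjointable.  Lemma~\ref{lem:isometry} holds for adjointable~$v$.
  Namely, \eqref{eq:arrow} is equivalent to $\varphi(a)=vav^*$ in
  $\Bound(\cH)=\Mult(\Comp(\cH))$, and this~$\varphi$ belongs to
  $\Cstr$ because $\varphi(A)\Comp(\cH)=vv^*\Comp(\cH)$.  The
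  isometries that define $L$, $f$ and~$\iota$ are adjointable, so the
  rest of Section~\ref{sec:proof} applies unchanged.
\end{proof}

Both proofs also restrict to suitable subcategories, where stability
refers to the corner embeddings in the subcategory.  The point to
check is that $L$, $f$ and~$\iota$ stay inside the smaller slices.  We
mention three cases, which may be combined.

First, we may take proper correspondences and only those
\Star{}homomorphisms $A\to A'$ that lie in $\Cstr$.  All isometries
are then adjointable, and the preceding proof shows that the arrows
obtained from them lie in $\Cstr$.

Secondly, we may take full correspondences and those~$\varphi$ for
which $\Gamma_\varphi$ is full.  The module $\cE\oplus B$ is always
full.  If~$\cE$ is full in Lemma~\ref{lem:isometry}, then the inner
products between $\cH$ and $\varphi(A)\cH=v(\cE)$ span a dense
subspace of~$B$.  This gives
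$\Comp(\cH)\varphi(A)\Comp(\cH)=\Comp(\cH)$, so that $\Gamma_\varphi$
is full.

Finally, we may take proper correspondences between $\sigma$-unital or
between separable $\Cst$-algebras.  An approximate unit of~$A$ is
mapped to one of $\Comp(\cE)$.  So~$\cE$ is countably generated if~$A$
is $\sigma$-unital \cite[Proposition~6.7]{Lance}.  Hence
$\Comp(\cE\oplus B)$ is $\sigma$-unital or separable whenever $A$
and~$B$ are.

\end{document}
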